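\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\vartheta}
\newcommand{\ed}{\mbox{--}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{test}{Lemma A}
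\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Pseudo-unitary categorification]{Pseudo-unitary categorification of quantum group fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 18M20, 20G42}

\begin{abstract}
We determine which of the fusion rings attached to quantum groups at roots of unity are realized by a pseudo-unitary fusion category. No braiding is assumed, and every ring with such a realization turns out to have a unitary braided one. This answers a question of Rowell for Lie types $F_4$ and $G_2$, and a question of Schopieray for Lie types $B$ and $C$.
\end{abstract}
\maketitle

\section{Introduction}

A fusion category is \emph{unitary} if its morphisms have positive adjoints compatible with the tensor product. It is \emph{pseudo-unitary} if it has a spherical structure in which all simple objects have positive dimension. The first property implies the second, and the converse is an open problem. Either property can be lost on passing to another category with the same fusion rules. So one may ask which fusion rules admit at least one unitary, or pseudo-unitary, realization.

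The question matters wherever positivity is required. Subfactors and anyonic systems give rise to unitary categories, and their fusion rules are often the first invariant available. A fusion ring with no pseudo-unitary realization cannot occur in either setting.

The best known source of fusion rules is the family of premodular categories $\CC(\g,q,\ell)$, where $\g$ is a simple Lie algebra and $q^2$ has order $\ell$. Let $m\in\{1,2,3\}$ be the lacing number of $\g$. If $m\mid\ell$, then $\CC(\g,e^{\pi i/\ell},\ell)$ is unitary by work of Kirillov \cite{Kir} and Wenzl \cite{Wenzl}. The case $m\nmid\ell$ was studied by Rowell \cite{R05,R08}. In types $B$ and $C$ he used the classification of Tuba and Wenzl \cite{TW} to exclude unitary \emph{braided} realizations for all but the smallest $\ell$. In type $G_2$ with $\ell\geq16$, and in type $F_4$ with $\ell\geq19$, he proved that the categories $\CC(\g,q,\ell)$ themselves are not pseudo-unitary. He asked whether other braided realizations can be excluded in these types too \cite[\S3.5]{R08}. Type $G_2$ with $\ell=13,14$ was also left undecided: there he found pseudo-unitary categories, but did not show them to be unitary.

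There has been progress in two directions. Martirosyan and Wenzl \cite{MW} recently classified the ribbon categories with $G_2$ fusion rules. Together with \cite{R08} this settles the braided question in type $G_2$ for $\ell\geq16$. Schopieray \cite{Sch} removed the braiding hypothesis for one ring, the rank $6$ adjoint subring for $\mathfrak{so}_5$ at $\ell=9$, by a computer-assisted study of the Drinfeld center. He asked whether it can be removed throughout types $B$ and $C$. We know of no earlier result excluding other realizations in type $F_4$, even braided ones.

In this paper we settle all cases, with no braiding hypothesis. When $m\nmid\ell$, the fusion rules of $\CC(\g,q,\ell)$ are realized by a pseudo-unitary fusion category exactly for
\[
B_n,\,C_n:\ \ell=2n+1,\,2n+3;\qquad G_2:\ \ell=7,8,10,11,13,14;\qquad F_4:\ \ell=13,15,17.
\]
In each of these cases they are also realized by a unitary premodular category. For the last assertion we prove that the four exceptional pseudo-unitary categories found in \cite{R08} are unitarizable.

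Our obstructions require no classification of categories. They come from comparing multiplication and rotation in $\End(X\ot X)$, where $X$ is the smallest fundamental object. This technique goes back to Kuperberg \cite{Kup} and Bisch and Jones \cite{BJ}, and was developed in \cite{Jones,Liu,MPS,CE}. The vanishing of triangular prisms, which we use repeatedly, is exploited systematically in \cite{LPRV}. In type $G_2$ our calculation recovers part of the classification of trivalent categories by Morrison, Peters and Snyder \cite{MPS}. In type $F_4$ we show that a certain rational expression in the dimensions must be a square in a totally real field, and then exhibit a negative Galois conjugate.

The paper is organized as follows. Section \ref{background} fixes terminology and recalls the facts about quantum groups that we need. In Section \ref{results} we state the classification, establish the general properties of the rotation, and then treat types $G_2$, $F_4$, $B$ and $C$ in turn. The unitarity of the four exceptional categories is proved in the Appendix.

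\section{Background}\label{background}

All categories are $\C$-linear. A \emph{premodular} category is a ribbon fusion category. We refer to \cite{ENO} for fusion categories and to \cite{BK} for the graphical calculus.

\subsection{Grothendieck rings and unitarity}
We write $Gr(\F)$ for the Grothendieck ring of a fusion category $\F$, regarded as a based ring, and $N_{YZ}^W$ for its structure constants. The Frobenius--Perron dimension $\FPdim$ is the unique character of $Gr(\F)$ that is positive on the basis. By \cite[Proposition 8.23]{ENO}, a pseudo-unitary fusion category has a unique spherical structure with $\dim=\FPdim$. We always use this structure, and we write $d_Y=\FPdim(Y)$.

A premodular category is \emph{unitarizable} if it can be given the structure of a unitary premodular category. If its dimensions are positive, it suffices to find a unitary structure on the underlying fusion category, because the braiding and twist are then automatically unitary \cite{Gal}.

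\begin{definition}
Let $\CC$ be a premodular category.
\begin{enumerate}
\item[(a)] (\cite{R08}) $\CC$ is \textbf{Grothendieck unitarizable} if $Gr(\CC)\cong Gr(\F)$ for some unitary premodular category $\F$.
\item[(b)] $\CC$ is \textbf{Grothendieck pseudo-unitary} if $Gr(\CC)\cong Gr(\F)$ for some pseudo-unitary fusion category $\F$, not necessarily braided.
\end{enumerate}
\end{definition}

Clearly (a) implies (b).

\subsection{Quantum groups at roots of unity}
Normalize the form $\lan\;,\,\ra$ so that short roots have square length $2$. Let $P_+$ be the set of dominant weights, $\rho$ the half-sum of the positive roots, and $\theta_s$ the highest short root. Suppose that $m\nmid\ell$. Then $\g$ has type $B_n$ or $C_n$ with $n\geq2$, or type $F_4$ or $G_2$. The simple objects $X_\la$ of $\CC(\g,q,\ell)$ are self-dual and are indexed by
\[
C_\ell=\{\la\in P_+:\lan\la+\rho,\theta_s\ra<\ell\}.
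\]
We always assume that the category is non-zero. For $m\nmid\ell$ this means $\ell\geq2n+1$ in types $B_n$ and $C_n$, $\ell\geq7$ in type $G_2$, and $\ell\geq13$ in type $F_4$.

Let $W_\ell$ be the group generated by the Weyl group and the reflection in the hyperplane $\lan\,\cdot\,,\theta_s\ra=\ell$. Write $V_\mu[\xi]$ for the $\xi$-weight space of the simple $\g$-module $V_\mu$. The fusion rules are \cite{AP,Sawin}
\begin{equation}\label{racah}
N_{\la\mu}^\nu=\sum_{w\in W_\ell}\operatorname{sgn}(w)\dim V_\mu[w(\nu+\rho)-\la-\rho].
\end{equation}
They do not depend on $q$. If $\lan\la+\mu+\rho,\theta_s\ra\leq\ell$, then $X_\la\ot X_\mu$ decomposes like $V_\la\ot V_\mu$, with the summands outside $C_\ell$ omitted.

Throughout we put
\[
\psi=\pi/\ell,\qquad \zeta=e^{2i\psi},\qquad [n]=\sin(n\psi)/\sin\psi .
\]
Let $\check\rho$ be the half-sum of the positive coroots.

\begin{prop}[{\cite[Theorem 3.1]{R08}}]\label{fp}
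If $m\nmid\ell$, then
\[
\FPdim(X_\la)=\prod_{\al>0}\frac{[\lan\la+\rho,\check\al\ra]}{[\lan\rho,\check\al\ra]}=\sum_\xi\dim V_\la[\xi]\;e^{2i\psi\lan\xi,\check\rho\ra}.
\]
\end{prop}

Thus $\FPdim(X_\la)$ is the character of $V_\la$ at a torus element on which every simple root takes the value $\zeta$.

\section{Main results}\label{results}

\begin{theorem}\label{main}
For any simple Lie algebra $\g$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\CC(\g,q,\ell)$ is Grothendieck pseudo-unitary;
\item[(b)] $\CC(\g,q,\ell)$ is Grothendieck unitarizable;
\item[(c)] one of the following holds:
\begin{itemize}
\item $m\mid\ell$;
\item $\g$ has type $B_n$ or $C_n$, and $\ell\in\{2n+1,2n+3\}$;
\item $\g$ has type $G_2$, and $\ell\in\{7,8,10,11,13,14\}$;
\item $\g$ has type $F_4$, and $\ell\in\{13,15,17\}$.
\end{itemize}
\end{enumerate}
\end{theorem}

The case $m\mid\ell$ is Wenzl's theorem \cite{Wenzl}. The other cases are Theorems \ref{g2thm}, \ref{f4thm} and \ref{bcthm} below.

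\subsection{General results}\label{general}
Let $\F$ be a pseudo-unitary fusion category, and let $X$ be a self-dual simple object of dimension $d>1$. We assume the following.
\begin{enumerate}
\item[(i)] $X\ot X\cong\bigoplus_{Y\in\Sigma}Y$, where $\Sigma$ consists of at most five pairwise non-isomorphic self-dual simple objects.
\item[(ii)] $X$ occurs exactly once in $Z\ot Z^*$ for some simple object $Z$.
\end{enumerate}
The canonical symmetric self-duality of $Z\ot Z^*$ restricts to its $X$-isotypic component. Hence $X$ is symmetrically self-dual, and we may draw it as an unoriented strand.

The algebra $\A=\End(X\ot X)$ has minimal idempotents $P_Y$, $Y\in\Sigma$. We identify it with the algebra of functions on $\Sigma$, so that $\tr f=\sum_Yd_Yf(Y)$. Let $e=dP_\1$ be the cup-cap diagram, and let $\rot:\A\to\A$ be rotation by one boundary point. Then $\rot$ exchanges $1$ and $e$. Its square is the duality map, which fixes each $P_Y$ by (i). So $\rot$ is an involution. By sphericality it preserves the non-degenerate symmetric form $\tr(fg)$. Define
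\[
\phi_Y=\frac{d}{d_Y}\rot(P_Y)\qquad(Y\in\Sigma).
\]

\begin{lemma}\label{basic}
The $\phi_Y$ form a basis of $\A$ with the following properties.
\begin{enumerate}
\item[(a)] $\phi_\1=1$, $\phi_Y(Z)=\phi_Z(Y)$, and $\tr(\phi_Y\phi_Z)=\delta_{YZ}\,d^2/d_Y$.
\item[(b)] $\phi_Y\phi_Z$ is a linear combination of those $\phi_W$ with $N_{YZ}^W\neq0$.
\item[(c)] If $X\in\Sigma$, then $\rot(\phi_X^2)=\phi_X^2$, and the coefficient of $\phi_X$ in $\phi_Y\phi_X$ is $\phi_Y(X)^2$.
\item[(d)] There are a sign $\ve$ and an element $u=\sum_{Y\neq\1}u_YP_Y$ such that, with $D=\ve d$ and $\kappa=1/(D-1)$,
\[
\phi_Y=\frac{D}{d_Y}P_Y-\kappa(1-\ve e)-u_Yu\qquad(Y\neq\1).
\]
The $(-\ve)$-eigenspace of $\rot$ is spanned by $1-\ve e$ and $u$. If $|\Sigma|=3$, we may take $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\rot$ is an orthogonal involution.

Up to a scalar, $\tr(\phi_Y\phi_Z\phi_W)$ is a prism: two triangles labeled by $X$, joined by three edges labeled $Y,Z,W$. Cutting these three edges shows that it vanishes if $\Hom(\1,Y\ot Z\ot W)=0$. With (a) this gives (b).

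If $X\in\Sigma$, then $\Hom(\1,X^{\ot3})$ is a line, on which rotation acts by a cube root of unity. The element $\phi_X^2$ is a multiple of a square with a generator of this line at each corner. So $\rot$ multiplies $\phi_X^2$ by a cube root of unity, which equals $1$ because $\rot^2=1$. It follows that
\[
\tr(\phi_Y\phi_X^2)=\frac d{d_Y}\tr(P_Y\phi_X^2)=d\,\phi_X(Y)^2.
\]
Since $\tr(\phi_X^2)=d$, this proves (c).

The span of $1$ and $e$ is non-degenerate, and its orthogonal complement has dimension at most $3$. Choose $\ve$ so that the $(-\ve)$-eigenspace of $\rot$ in this complement has dimension at most $1$, and dimension $0$ if $|\Sigma|=3$. If this eigenspace is zero, put $u=0$. Otherwise choose a generator $u$ with $\tr(u^2)=2D$. The element $n=1-\ve e$ has $\rot(n)=-\ve n$ and $\tr(n^2)=2D(D-1)$. Therefore
\[
\ve\rot(f)=f-\frac{\tr(fn)}{D(D-1)}\,n-\frac{\tr(fu)}{D}\,u .
\]
Taking $f=P_Y$ gives (d).
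\end{proof}

In particular $\phi_Y(\1)=1$. Since $\F$ need not be unitary, the other values of $\phi_Y$ need not be real. We say that $\phi_Y$ is \emph{real} if all of its values are real.

\begin{lemma}\label{real}
Let $Y\neq\1$. If $\phi_Y$ is real, then $\phi_Y(Z)^2<d^2/(d_Yd_Z)$ for all $Z\neq\1$. If $\phi_Y$ is not real, then it takes at least two distinct non-real values.
\end{lemma}

\begin{proof}
Use $\tr(\phi_Y^2)=d^2/d_Y$, $\tr\phi_Y=0$, and the positivity of the dimensions.
\end{proof}

\begin{lemma}\label{cubic}
Suppose that $X\in\Sigma$ and $\phi_X^2=\al(1+e)+\beta(P_X+\phi_X)$ for some scalars $\al,\beta$. Suppose also that $\phi_X$ takes two distinct values $x,s$ on $\Sigma\setminus\{\1,X\}$. Then $t=\phi_X(X)$ satisfies
\[
(t-x)(t-s)=x+s,\qquad (1-x)(1-s)=-dxs .
\]
\end{lemma}

\begin{proof}
The polynomial $T^2-\beta T-\al$ has roots $x,s$. It takes the value $\beta$ at $T=t$ and the value $\al d$ at $T=1$.
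\end{proof}

The next identity is in the spirit of Jones's quadratic tangle formulas \cite{Jones}.

\begin{prop}\label{three}
Suppose that $\Sigma=\{\1,A,S\}$. Suppose that the simple objects common to $A\ot X$ and $X\ot S$ are $X$ and one other object $H$, and that $H$ occurs once in $A\ot X$. Then, for $D=d$ or $D=-d$,
\begin{equation}\label{threeeq}
\frac{D(D-1)^3}{d_Ad_S}=1+\frac{d(D-2)^2}{d_H}.
\end{equation}
\end{prop}

\begin{proof}
Take $\ve$ and $D$ from Lemma \ref{basic}(d), with $u=0$. Put
\[
\al=\frac{d_A}{D(D-1)},\qquad\beta=\frac{d_S}{D(D-1)},\qquad p=\al\beta .
\]
Then $\al+\beta=(D+1)/D$, and
\[
U:=\ve\rot(P_A)=P_A-\al+\al DP_\1,\qquad V:=\ve\rot(P_S)=P_S-\beta+\beta DP_\1 .
\]

Consider $Q=(P_A\ot1)(1\ot P_S)\in\End(X^{\ot3})$. It acts on $\Hom(Z,X^{\ot3})$ with rank at most one, and it acts by zero unless $Z\in\{X,H\}$. If $\xi_Z$ denotes the ordinary trace of this action, then
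\[
\tr(Q^j)=d\,\xi_X^j+d_H\xi_H^j\qquad(j\geq1).
\]
Identify $\Hom(X,X^{\ot3})$ with $\A$. Then $P_A\ot1$ is multiplication by $P_A$, while $1\ot P_S$ is multiplication by $P_S$ conjugated by $\rot$. Hence $\xi_X=U(S)V(A)=p$.

Taking partial traces gives $\tr Q=d_Ad_S/d=dp(D-1)^2$. To compute $\tr(Q^2)$, draw the closure of $Q^2$ on the sphere, with three concentric strands. The inner strand joins the two boxes $P_A$ into a disc with four legs, which equals $U^2$. The outer strand likewise joins the two boxes $P_S$ into $V^2$. The middle strand glues the two discs with an offset of one boundary point. Thus $\tr(Q^2)=\tr(U^2\rot(V^2))$. Now
\begin{align*}
V^2&=\beta^2+(1-2\beta)P_S+\beta^2D(D-2)P_\1,\\
\ve\rot(V^2)&=\beta^2DP_\1+(1-2\beta)V+\beta^2(D-2).
\end{align*}
Evaluating on $\Sigma$ gives
\[
\tr(U^2P_\1)=\al^2(D-1)^2,\qquad \tr(U^2V)=d_A\beta(\al D-1),\qquad \tr(U^2)=d_A .
\]
It follows that $\tr(Q^2)=dp(D-1)\bigl(D-(D+1)p\bigr)$.

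Subtracting the contribution of $X$, we obtain
\[
d_H\xi_H=dpD(D-2),\qquad d_H\xi_H^2=dpD(D-1-Dp).
\]
Eliminating $\xi_H$ gives $d_H(D-1-Dp)=dpD(D-2)^2$, which is \eqref{threeeq}.
\end{proof}

\subsection{Lie type $G_2$}
Let $\La_1$ and $\La_2$ be the highest weights of the modules of dimensions $7$ and $14$. Then $a\La_1+b\La_2\in C_\ell$ if and only if $2a+3b\leq\ell-6$.

\begin{theorem}\label{g2thm}
Suppose that $3\nmid\ell$.
\begin{enumerate}
\item[(a)] If $\ell\geq16$, then $\CC(\g_2,q,\ell)$ is not Grothendieck pseudo-unitary.
\item[(b)] The categories $\CC(\g_2,e^{2\pi i/11},11)$, $\CC(\g_2,e^{3\pi i/13},13)$ and $\CC(\g_2,e^{3\pi i/14},14)$ are unitarizable.
\item[(c)] If $\ell\leq14$, then $\CC(\g_2,q,\ell)$ is Grothendieck unitarizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is proved in the Appendix. It implies (c), since the category is trivial for $\ell=7$ and the cases $\ell=8,10$ are in \cite[Theorem 3.4(c)]{R08}.

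For (a), suppose that $\F$ is pseudo-unitary with these fusion rules. Let $X,L,S$ be the objects labeled $\La_1,\La_2,2\La_1$. Then
\[
X\ot X\cong\1\oplus X\oplus L\oplus S,\qquad L\ot X\cong X\oplus S\oplus X_{\La_1+\La_2},
\]
so Section \ref{general} applies. By Proposition \ref{fp}, $d=[7]$ and $d_L=2d\cos4\psi>d$.

Let $t,x,s$ be the values of $\phi_X$ at $X,L,S$. Lemma \ref{basic} gives $\tr(\phi_L^2\phi_X)=0$ and $\phi_L\phi_X=x^2\phi_X+(1-x^2)\phi_S$. Evaluating the latter at $X$ gives
\begin{equation}\label{g2e}
x(1-x)t=(1-x^2)s .
\end{equation}
If $x=0$, then $s=0$. The equations $\tr\phi_X=0$ and $\tr(\phi_X^2)=d$ then give $d^2=d+1$, whereas $d^2=1+d+d_L+d_S$. So $x\neq0$.

Suppose first that $s=x$. Then $\phi_X$ takes only the values $1,t,x$. If $x=1$, it is real, which contradicts Lemma \ref{real} because $d_L>d$. So $x\neq1$, and \eqref{g2e} gives $t=1+x$. Thus $\phi_X=x+(1-x)P_\1+P_X$, and $\tr\phi_X=0$ gives $x=-1/(d-1)$. Now
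\[
0=\tr(\phi_L^2\phi_X)=xd^2/d_L+1-x+dx^2
\]
gives $d_L=d-1$, a contradiction.

Hence $s\neq x$, and $1,e,P_X,\phi_X$ form a basis of $\A$. The rotation exchanges the first two elements and the last two, and it fixes $\phi_X^2$. So Lemma \ref{cubic} applies. If $x=1$, that lemma gives $s=0$, so $\phi_X$ is real, and we again contradict Lemma \ref{real}.

We may therefore write $s=xp$ and $t=(1+x)p$, with $p\neq1$. The first equation of Lemma \ref{cubic} becomes $p^2=x(1+2p-p^2)$, so $p\neq0$. Choose $w\in\C^\times$ with $w+w^{-1}=-1-1/p$, and put $c_j=w^j+w^{-j}$. Then
\[
1/x=c_2,\qquad 1-1/s=1+c_1+c_2+c_3,\qquad c_1+2=1-1/p\neq0 .
\]
The second equation of Lemma \ref{cubic} gives
\[
d=(c_2-1)(1+c_1+c_2+c_3)=1+c_1+c_4+c_5 .
\]
The equation $\tr(\phi_X-s)=-sd^2$ reads $(c_1+2)d_L=d^2+c_2d-(1+c_1+c_2+c_3)$. Expanding, we get
\[
d_L=2+c_1+c_3+c_4+c_5+c_6+c_9 .
\]

Write the maximal torus of $G_2(\C)$ as $\{(t_1,t_2,t_3):t_1t_2t_3=1\}$. The short roots are the $t_i^{\pm1}$ and the long roots are the $t_i/t_j$. The Weyl group acts by permutations and simultaneous inversion. We have shown that $d$ and $d_L$ are the values of the two fundamental characters at $(w,w^4,w^{-5})$. By Proposition \ref{fp}, they are also the values at $(\zeta,\zeta^2,\zeta^{-3})$. The fundamental characters separate Weyl group orbits, so one of $\zeta,\zeta^2,\zeta^{-3}$ is the fourth power of another. Hence $\ell$ divides $2,7,11,13$ or $14$, contrary to $\ell\geq16$.
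\end{proof}

\subsection{Lie type $F_4$}

\begin{theorem}\label{f4thm}
Suppose that $\ell$ is odd.
\begin{enumerate}
\item[(a)] If $\ell\geq19$, then $\CC(\mathfrak f_4,q,\ell)$ is not Grothendieck pseudo-unitary.
\item[(b)] The category $\CC(\mathfrak f_4,e^{3\pi i/17},17)$ is unitarizable.
\item[(c)] If $\ell\leq17$, then $\CC(\mathfrak f_4,q,\ell)$ is Grothendieck unitarizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is proved in the Appendix. Part (c) is \cite[Theorem 3.6(c)]{R08}, the case $\ell=13$ being trivial.

For (a), suppose that $\F$ is pseudo-unitary with these fusion rules. Let $X,L,A,S$ correspond to the modules of dimensions $26,52,273,324$. We have $\lan\rho,\theta_s\ra=11$, and the highest weights of $X$ and $L$ both pair with $\theta_s$ to $2$. So the products of $X$ and $L$ decompose classically:
\begin{gather*}
26\ot26=1+26+52+273+324,\qquad 52\ot26=26+273+1053,\\
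52\ot52=1+52+324+1053'+1274 .
\end{gather*}
Section \ref{general} therefore applies, with $\Sigma=\{\1,X,L,A,S\}$.

Put $f(z)=(z^2+z^{-2})\sum_{j=-6}^6z^j$. Proposition \ref{fp} gives $d=[17]+[9]$ and $d_L=[23]+[15]+[11]+[3]$. Also, the exterior square of $26$ is $52+273$. Hence
\begin{equation}\label{f4dims}
d=f(\zeta),\qquad d_L=(\zeta^3+\zeta^{-3})d,\qquad 2(d_L+d_A)=d^2-f(\zeta^2).
\end{equation}
Since $\ell\geq19$, we have $d_L>d$.

Let $t,x,h,s$ be the values of $\phi_X$ at $X,L,A,S$, and put $\tau=\phi_L(L)$ and $y=\phi_L(A)$. By Lemma \ref{basic},
\begin{align}
\phi_L\phi_X&=x^2\phi_X+(1-x^2)\phi_A,\label{P1}\\
\phi_L^2&=1/d_L+a\phi_L+b\phi_S,\qquad\text{where } a+b=1-1/d_L .\label{P2}
\end{align}
Evaluating \eqref{P1} at $X$ and at $L$ gives
\begin{equation}\label{ev}
x(1-x)t=(1-x^2)h,\qquad x(\tau-1)=(1-x^2)(y-x).
\end{equation}
Lemma \ref{real} shows that $|\tau|<1$ if $\phi_L$ is real, and that $|x|<1$ and $|t|<1$ if $\phi_X$ is real. We use the notation of Lemma \ref{basic}(d), so that
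\[
\phi_Y(Z)=\delta_{YZ}D/d_Y-\kappa-u_Yu_Z\qquad(Y,Z\neq\1).
\]

\emph{Step 1: $x\notin\{0,1,-1\}$ and $y\neq x$.}
If $x=0$, then $h=y=0$ by \eqref{ev}. Thus $u_Lu_X=u_Au_X=u_Lu_A=-\kappa$. This forces $u_X^2=-\kappa$, and so $t=\ve$. Then $\phi_X$ is real, which contradicts $|t|<1$.

If $x^2=1$, then $(\phi_L-1)\phi_X=0$ and $\tau=1$. So neither $\phi_L$ nor $\phi_X$ is real, and each is non-real at two or more of the points $X,A,S$. But at each point one of them is real. This is a contradiction.

If $y=x$, then $\tau=1$. Evaluating \eqref{P2} at $L$ gives $b=0$ or $\phi_L(S)=1$. In the first case the values of $\phi_L$ lie in $\{1,-1/d_L\}$, and in the second they lie in $\{1,x\}$. Either way $\phi_L$ is real, which contradicts $\tau=1$.

\emph{Step 2: a product formula.}
By Step 1, $u_L\neq0$ and $u_A\neq u_X$. Evaluating \eqref{P2} at $X$ and at $A$ shows that $u_X$ and $u_A$ are the two roots of
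\[
(\kappa+u_LT)^2-1/d_L+a(\kappa+u_LT)+b(\kappa+u_ST).
\]
Taking the product of the roots, we get
\begin{equation}\label{vieta}
(x+\kappa)(y+\kappa)=u_L^2u_Xu_A=(1+\kappa)(\kappa-1/d_L).
\end{equation}
The right side is non-zero because $d_L>d$. So $u_X$, $u_L$ and $u_A$ are all non-zero.

\emph{Step 3: $\ve=1$.}
Suppose that $\ve=-1$. Then the rotation-invariant elements are spanned by $1+e$ and $P_X+\phi_X=-\kappa(1+e)-u_Xu$. Hence $\phi_X^2$ has the form considered in Lemma \ref{cubic}. It follows that $x,h,s$ are roots of one quadratic polynomial, and so two of $u_L,u_A,u_S$ coincide.

If $u_A=u_S$, comparing \eqref{P1} at $A$ and at $S$ gives $(1-x^2)D/d_A=0$. If $u_L=u_S$, comparing it at $L$ and at $S$ gives $xD/d_L=0$. Both are impossible. So $h=x\neq s$, and $t=1+x$ by \eqref{ev}. Lemma \ref{cubic} now gives $s=1/2$ and $x=-1/(d-1)$. But then
\[
\tr\phi_X=xd^2+(1-x)+d+d_S(s-x)=d_S(s-x)\neq0,
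\]
a contradiction. From now on $D=d$ and $\kappa=1/(d-1)$.

\emph{Step 4: $x$ is a rational function of the dimensions.}
Write $xt=(1+x)h$ in terms of $u$, use $x+\kappa=-u_Xu_L$, and divide by $u_X$. This gives
\begin{equation}\label{linear}
u_L=(1+x)u_A-xu_X .
\end{equation}
Multiplying \eqref{linear} by $-u_L$ and by $-u_A$ gives, respectively,
\[
\tau=d/d_L+(1+x)y-x^2,\qquad (1+x)\bigl(\phi_A(A)-d/d_A\bigr)=y+xh .
\]
Substitute these into \eqref{P1} evaluated at $L$ and at $A$. We obtain
\begin{equation}\label{ab}
\frac{xd}{d_L}=2x^3+(1+x)(1-2x)y,\qquad \frac{(1-x^2)d}{d_A}=h(y-x)-(1-x)y .
\end{equation}
Set
\[
v=1-2x^2,\qquad \Delta=v+(d-1)x^2,\qquad E=v-(d-1)x^3,\qquad G=1-x^2-2xE .
\]
Equation \eqref{vieta} says that $(d-1)xy+x+y=1-d/d_L$. With the first equation of \eqref{ab}, this gives
\[
\Delta y=x(1+x)(1-2x).
\]
If $\Delta=0$, then $x=1/2$ and so $\Delta=(d+1)/4$. Hence $\Delta\neq0$.

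The last display is equivalent to $\Delta(y+\kappa)=v(x+\kappa)$. With \eqref{linear} it yields
\[
u_X:u_A:u_L=\Delta:v:E .
\]
In particular $v\neq0$ and $E\neq0$. Since $h+\kappa=(x+\kappa)u_A/u_L$, we find
\[
h=\frac{x(1-x^2)}{E},\qquad y-x=-\frac{1-x^2-E}{\Delta}.
\]
The two equations \eqref{ab} now become $d\Delta=d_LG$ and $d\Delta E=-xd_AG$. So $G\neq0$, and
\[
d_LE=-xd_A,\qquad d\Delta=d_L(1-x^2)+2x^2d_A .
\]
We rewrite these, in the opposite order, as
\begin{equation}\label{two}
x^2\,(d^2-3d+d_L-2d_A)=d_L-d,\qquad x\bigl((d-1)d_Lx^2-d_A\bigr)=d_L(1-2x^2).
\end{equation}
Both right sides are non-zero. The first equation shows that $x^2$ lies in the totally real field $\Q(\zeta+\zeta^{-1})$. The second then shows that $x$ itself lies in this field.

\emph{Step 5: a negative conjugate.}
By \eqref{f4dims} and \eqref{two},
\[
x^{-2}=3+\frac{f(\zeta^2)}{(\zeta^3+\zeta^{-3}-1)f(\zeta)},
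\]
and by Step 4 every Galois conjugate of this number is positive. Since $\ell$ is odd, $-e^{i\psi}$ is a primitive $\ell$th root of unity. The conjugate obtained from $\zeta\mapsto-e^{i\psi}$ is $3-g(\psi)$, where
\[
g(\psi)=\frac{\sin(13\psi/2)}{\sin(\psi/2)}\cdot\frac{\cos4\psi}{\cos2\psi\,(1+2\cos3\psi)} .
\]
Both factors are positive and decreasing for $0<\psi\leq\pi/19$. Indeed, the first equals $\sum_{j=-6}^6\cos j\psi$. The logarithmic derivative of the second is at most $-4\tan4\psi+2\tan2\psi+2\tan3\psi$, which is negative. Therefore
\[
g(\psi)\geq g(\pi/19)>10.6\cdot\frac{0.78}{0.95\cdot2.76}>3 .
\]
So this conjugate is negative, a contradiction.
\end{proof}

\subsection{Lie types $B$ and $C$}
We use the rank-level duality of \cite[Corollary 6.6]{R05}: if $k,n\geq2$ and $\ell=2k+2n+1$, then $\CC(\mathfrak{so}_{2k+1},q,\ell)$ and $\CC(\mathfrak{sp}_{2n},q,\ell)$ have isomorphic Grothendieck rings.

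\begin{theorem}\label{bcthm}
Let $\g$ have type $B_k$ or $C_k$ with $k\geq2$, and suppose that $\ell$ is odd.
\begin{enumerate}
\item[(a)] If $\ell\geq2k+5$, then $\CC(\g,q,\ell)$ is not Grothendieck pseudo-unitary. In type $B_k$ the same holds for the subcategory with integer weights.
\item[(b)] If $\ell\leq2k+3$, then $\CC(\g,q,\ell)$ is Grothendieck unitarizable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), rank-level duality reduces us to type $B_k$. Fusion subcategories of pseudo-unitary categories are pseudo-unitary. So it suffices to exclude a pseudo-unitary category $\F$ with the fusion rules of the integer weights.

These weights are the partitions $\la$ with at most $k$ parts and $2\la_1\leq\ell-2k-1$. Let $X,A,S,H$ be labeled by $(1),(1,1),(2),(2,1)$. The weight $(3)$ satisfies $\lan(3)+\rho,\theta_s\ra=2k+5\leq\ell$. Hence
\[
X\ot X\cong\1\oplus A\oplus S,\qquad A\ot X\cong X\oplus H\oplus A',\qquad X\ot S\cong X\oplus H\oplus S' .
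\]
Here $A'$ is labeled by $(1,1,1)$, or by $(1,1)$ if $k=2$. The object $S'$ is labeled by $(3)$, and is omitted if $\ell=2k+5$. Moreover $X_{(1^k)}$ occurs once in $X\ot X_{(1^k)}$, so condition (ii) holds. Thus Proposition \ref{three} applies.

Put $N=2k+1$ and $c=[2]$. Proposition \ref{fp} gives
\[
d=[N],\quad d_A=\frac{[N][N-1]}{c},\quad d_S=\frac{[N-1][N+2]}{c},\quad d_H=\frac{[N][N-2][N+2]}{[3]} .
\]
We have $[3]=c^2-1$ and $[N-2][N+2]=d^2-c^2$. With $D=\ve d$, equation \eqref{threeeq} therefore becomes
\[
\frac{c^2(d-\ve)^3}{[N-1]^2[N+2]}=\frac{(d-\ve)\bigl(c^2(d-3\ve)+4\ve\bigr)}{[N-2][N+2]} .
\]
Since $4/c^2=1+\tan^2\psi$, this says that
\[
(d-\ve)^2[N-2]=[N-1]^2(d-2\ve+\ve\tan^2\psi).
\]
Using $[N-1]^2=d[N-2]+1$, we reduce it to
\[
d-[N-2]-2\ve+\ve[N-1]^2\tan^2\psi=0 .
\]
Put $C=\cos2k\psi$, so that $|C|<1$. Then $d-[N-2]=2C$ and $[N-1]^2\tan^2\psi=(1-C^2)/\cos^2\psi$. The equation becomes $2(1-\ve C)\cos^2\psi=1-C^2$, that is,
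\[
\ve\cos2k\psi=\cos2\psi .
\]
This forces $2k=2$ or $2k=\ell-2$. But $4\leq2k\leq\ell-5$, so (a) is proved.

For (b), suppose first that $\ell=2k+1$. Then the Grothendieck ring has rank $2$ and is faithfully $\Z/2$-graded, so it is the group ring of $\Z/2$. For $\ell=2k+3$, type $B_k$ is \cite[Theorem 3.8(b)]{R08}.

It remains to treat type $C_k$ with $\ell=2k+3$. Here $C_\ell$ consists of the partitions with at most $k$ parts and $\la_1+\la_2\leq3$. These are $a_j=(1^j)$ for $0\leq j\leq k$, $b_j=(2,1^{j-1})$ for $1\leq j\leq k$, and $b_0=(3)$. Tensoring with $X_{(1)}$ adds or removes a box. So its fusion graph has the edges $a_j\ed a_{j+1}$, $b_j\ed b_{j+1}$, and $a_j\ed b_j$ for $j\geq1$. It follows that $a_j$ and $b_j$ have Frobenius--Perron dimension $[2j+1]$.

One of $a_k,b_k$ has an odd number of boxes. Its fusion graph is bipartite, of norm $[2k+1]=2\cos(\pi/\ell)$. Since $\ell$ is odd, the component of $\1$ is the Dynkin diagram $A_{\ell-1}$, with $\1$ at one end. This accounts for all $2k+2$ simple objects. So the fusion rules are those of the unitary category $\CC(\mathfrak{sl}_2,e^{\pi i/\ell},\ell)$.
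\end{proof}

\subsection{Concluding remarks}
\begin{enumerate}
\item The case $k=2$, $\ell=9$ of Theorem \ref{bcthm}(a) is Schopieray's theorem \cite{Sch}. The proof above needs neither the Drinfeld center nor a computer.
\item The obstructions explain where the exceptional values of $\ell$ stop. In type $G_2$, the numbers $7,11,13,14$ arise as the orders of the non-trivial intersection points of two one-parameter subgroups, up to the Weyl group. In type $F_4$, one has $g(\pi/17)\approx2.97$ and $g(\pi/19)\approx3.22$.
\item We do not classify all fusion categories with these fusion rules. In particular, we do not show that every such category admits a braiding.
\end{enumerate}

\section*{Appendix}

We prove Theorems \ref{g2thm}(b) and \ref{f4thm}(b). Let $\CC$ be one of the four categories named there. Its dimensions are positive, as was checked in the proofs of \cite[Theorems 3.4(b) and 3.6(b)]{R08}.

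Let $X=X_{\theta_s}$. By \eqref{racah}, two distinct weights in $C_\ell$ are joined in the fusion graph of $X$ exactly when they differ by a short root, and then by a single edge. The number of loops at $\la$ is the number of short simple roots $\al$ with $\lan\la,\al\ra>0$, reduced by one if $\lan\la+\rho,\theta_s\ra=\ell-1$. In our four cases the graph is connected and has at most one loop at each vertex.

The twist $\vt$ acts on $X_\la$ by $\vt_\la=q^{2C(\la)}$, where $C(\la)=\frac12\lan\la,\la+2\rho\ra$. The braiding $c_{X,X}$ acts on $Y\subset X\ot X$ by $r_Y=\pm q^{C(Y)-2C(X)}$. The sign is $+$ in the symmetric square and $-$ in the exterior square \cite{LR}.

\subsection*{The conjugation}
We need the Hermitian structure of \cite{Kir,Wenzl}. We recall its construction, which uses only that $|q|=1$.

The quantum group has an antilinear anti-involution with $E_i\mapsto F_i$ and $K_i\mapsto K_i^{-1}$, and it reverses the coproduct. The module $X$ has a non-degenerate invariant Hermitian form. Pairing the factors in opposite order gives such a form on $X^{\ot n}$. The adjoint $f\mapsto f^\flat$ satisfies $(f\ot g)^\flat=g^\flat\ot f^\flat$. It preserves the negligible morphisms, since they form the unique maximal tensor ideal, and so it descends to $\CC$. It fixes the isotypic projections, because the images of an idempotent and of its adjoint have the same character.

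Choose square roots of the $\vt_\la$, with $\vt_0^{1/2}=1$. Let $\Delta_n$ be the half-twist braid, and put $w_n=\vt_X^{n/2}\vt_{X^{\ot n}}^{-1/2}\Delta_n$. Then $w_n^2=1$ and $w_n^\flat=w_n$. Moreover $w_{n+n'}=\gamma\circ(w_n\ot w_{n'})$, where $\gamma=\vt^{-1/2}c\,(\vt^{1/2}\ot\vt^{1/2})$ is natural. For $f:X^{\ot n}\to X^{\ot n'}$, define $f^\dagger=w_nf^\flat w_{n'}$. This is an antilinear contravariant involution with $(f\ot g)^\dagger=f^\dagger\ot g^\dagger$, and it fixes the isotypic projections.

Each product $X_\la\ot X$ is multiplicity free. So every simple object is the image of a self-adjoint idempotent, and $\dagger$ extends to $\CC$. Each space $\Hom(X_\mu,V)$ then carries the non-degenerate Hermitian form $(f,g)\mapsto f^\dagger g$.

\subsection*{Signs}
For an edge $\la\ed\mu$, let $\eta(\la,\mu)$ be the sign of the form on the line $\Hom(X_\mu,X_\la\ot X)$. The space
\[
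E(\la,\mu)=\Hom(X_\mu,X_\la\ot X\ot X)
\]
has an orthogonal basis indexed by the paths $\la\ed\nu\ed\mu$, with signs $\eta(\la,\nu)\eta(\nu,\mu)$.

Let $b:\1\to X\ot X$ be non-zero. On $E(\la,\la)$, the operator $1\ot P_\1$ is the orthogonal projection onto the span of $1\ot b$. Its diagonal entry at the path through $\mu$ is $d_\mu/(d_\la d_X)>0$. So $\eta(\la,\mu)\eta(\mu,\la)$ is the sign of $b^\dagger b$. Taking the loop at $X$ shows that this sign is $+1$. Hence $\eta$ is symmetric.

On $E(\la,\mu)$, consider the isometries $R=1\ot c_{X,X}$ and $J=\vt_{X_\la\ot X}\ot1$. The second is diagonal in the path basis, with entries $\vt_\nu$. The ribbon identity gives the Jucys--Murphy relation $(JR)^2=\vt_\la\vt_\mu$, as in \cite{LR,MW}. The following is a form of the interlacing criterion of Beukers and Heckman \cite{BH}.

\begin{test}
Suppose that $\dim E(\la,\mu)\in\{2,3\}$. Let $U=\omega J^{-1}$, where $\omega^2=\vt_\la\vt_\mu$. Suppose that $\det R=-\det U$ and $R\neq-U$. Suppose also that $R$ and $U$ have simple eigenvalues which strictly interlace on the unit circle. Then $E(\la,\mu)$ is definite.
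\end{test}

\begin{proof}
The isometry $U^{-1}R$ is an involution of determinant $-1$, and it is not $-1$. So it equals $1-2\Pi$, where $\Pi$ is a self-adjoint idempotent of rank one. Let $p_\nu$ and $e^{i\varphi_\nu}$ be the diagonal entries of $\Pi$ and $U$ in the path basis. The $p_\nu$ are real, with sum $1$, and
\[
\frac{\det(e^{i\varphi}-R)}{\det(e^{i\varphi}-U)}=-i\sum_\nu p_\nu\cot\frac{\varphi-\varphi_\nu}{2}.
\]
By interlacing, the sum on the right has a pole at each $\varphi_\nu$, and it changes sign exactly once between consecutive poles. So the $p_\nu$ are non-zero and have the same sign. Finally, the sign of $p_\nu$ is the sign of the path through $\nu$ times the sign of the form on the image of $\Pi$.
\end{proof}

Let $\eta_0$ be the sign of the loop at $X$. Given a spanning tree of the fusion graph, choose $o:C_\ell\to\{\pm1\}$ so that
\[
\eta'(\la,\mu)=\eta_0\,o(\la)\,o(\mu)\,\eta(\la,\mu)
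\]
equals $1$ on the tree. It also equals $1$ on the loop at $X$. We will show that $\eta'=1$ on every edge.

Granting this, $\Hom(X_\la,X^{\ot n})$ is definite, of sign $\eta_0^n\,o(0)\,o(\la)$. For $f:X^{\ot n}\to X^{\ot n'}$, replace $f^\dagger$ by $\eta_0^{n+n'}f^\dagger$. The new involution is still monoidal, and it is the adjoint for positive forms on these spaces. So the powers of $X$ form a $C^*$-tensor category. Its completion under direct sums and projections is a unitary fusion category equivalent to $\CC$, as required.

\subsection*{The verification}
If $E(\la,\mu)$ is definite, then $\eta'(\la,\nu)\eta'(\nu,\mu)$ does not depend on $\nu$. Each row of the tables below satisfies the hypotheses of Lemma A. Given the preceding rows, it shows that $\eta'=1$ on the edges marked ``new''.

An entry $j$ stands for $e^{j\pi i/\ell}$. The eigenvalues of $U$, for a suitable $\omega$, are listed in the order of the $\nu$. The column $R$ lists the objects $Y$ for which $r_Y$ is an eigenvalue of $R$. These can be read from \eqref{racah}. They are also determined by two conditions: $r_X$ occurs (once) exactly when $\la$ and $\mu$ are adjacent, and $\det R=\pm\det U$.

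In type $G_2$, write $ab$ for $a\La_1+b\La_2$. Then
\[
\begin{array}{c|ccccccccc}
\la&10&01&20&11&30&02&21&40&12\\\hline
C(\la)&6&12&14&21&24&30&32&36&42
\end{array}
\]
The non-zero weights in $C_\ell$ are the first four, seven and nine of these for $\ell=11,13,14$. We have $(r_X,r_L,r_S)=(-q^{-6},-1,q^2)$. In our notation this is $(21,11,4)$, $(21,13,6)$ and $(24,14,6)$, respectively. The tree consists of those of the edges
\[
00\ed10,\ \ 10\ed01,\ \ 10\ed20,\ \ 01\ed11,\ \ 20\ed30,\ \ 11\ed21,\ \ 11\ed02,\ \ 30\ed40,\ \ 02\ed12
\]
whose endpoints lie in $C_\ell$. A blank entry means that the row is not used for that $\ell$.
{\small
\[
\begin{array}{c|c|c|c|c|c|c}
\la,\mu&\nu&\text{new}&R&U\ (\ell=11)&U\ (\ell=13)&U\ (\ell=14)\\\hline
10,01&10,20&20\ed01&X,S&1,13&18,22&4,12\\
10,20&10,01,20&20\ed20&X,L,S&5,3,17&11,1,15&10,2,18\\
10,11&01,20&20\ed11&L,S&6,20&9,23&23,11\\
01,30&20,11&11\ed30&L,S&&24,8&10,24\\
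20,21&11,30&30\ed21&L,S&&12,20&26,8\\
30,02&11,21&21\ed02&L,S&&10,22&22,12\\
11,02&11,21&11\ed11&X,S&&14,0&27,17\\
30,21&30,11&30\ed30&X,S&&24,16&\\
11,40&30,21&21\ed40&L,S&&&13,21\\
11,12&02,21&21\ed12&L,S&&&23,11\\
30,40&30,21&30\ed30&X,L&&&8,16\\
21,40&21,30&21\ed21&X,S&&&26,18
\end{array}
\]
}

In type $F_4$, use the standard coordinates, in which the short roots are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Identify objects with their highest weights. The non-zero weights in $C_{17}$ are
\begin{gather*}
X=(1,0,0,0),\quad L=(1,1,0,0),\quad A=\tfrac12(3,1,1,1),\quad B=(2,1,1,0),\\
S=2X,\quad M=X+L,\quad H=X+A,\quad N=2L,\quad K=L+A,
\end{gather*}
and
\[
\begin{array}{c|ccccccccc}
\la&X&L&A&S&M&B&H&N&K\\\hline
C(\la)&12&18&24&26&32&36&39&40&46
\end{array}
\]
We have $(r_X,r_L,r_A,r_S)=(q^{-12},-q^{-6},-1,q^2)$, which is $(32,33,17,6)$. The tree is
\[
0\ed X,\ \ X\ed L,\ \ X\ed A,\ \ X\ed S,\ \ L\ed M,\ \ A\ed B,\ \ A\ed H,\ \ M\ed N,\ \ N\ed K .
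\]
{\small
\[
\begin{array}{c|c|c|c|c}
\la,\mu&\nu&\text{new}&R&U\\\hline
X,L&X,A&A\ed L&X,A&1,31\\
X,S&X,A,S&A\ed S,\ S\ed S&X,A,S&8,4,26\\
X,M&L,A,S&A\ed M,\ S\ed M&L,A,S&7,5,27\\
X,H&A,S&S\ed H&A,S&26,14\\
L,A&X,A,M&A\ed A&X,A,S&20,16,2\\
L,M&A,M&M\ed M&X,A&6,26\\
L,B&A,M&M\ed B&L,S&1,21\\
L,H&A,M&M\ed H&A,S&10,30\\
N,M&M,K&K\ed M&X,A&24,8\\
N,B&M,K&K\ed B&L,S&19,3\\
N,H&M,K&K\ed H&A,S&28,12\\
K,B&M,H&H\ed B&X,A&20,12\\
K,H&M,B,H&H\ed H&X,A,S&12,22,4
\end{array}
\]
}

In each of the four cases, the tree, the loop at $X$ and the new edges exhaust the fusion graph. Hence $\eta'=1$ on every edge, and $\CC$ is unitarizable. \qed

\end{document}
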